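\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{xspace}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reduction}{Reduction rule}

\newcommand{\ncl}{\textsc{NCL}\xspace}
\newcommand{\ctoc}{\textsc{C2C}\xspace}
\newcommand{\ctoe}{\textsc{C2E}\xspace}
\newcommand{\andsc}{\textsc{and}\xspace}
\newcommand{\orsc}{\textsc{or}\xspace}
\newcommand{\andorsc}{\textsc{and/or}\xspace}
\newcommand{\PSPACE}{\textsf{PSPACE}\xspace}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\tar}{\mathrm{tar}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\reachable}{\leftrightsquigarrow}
\newcommand{\R}{\mathcal{R}}

\title{A Short Proof of the Fixed-Parameter Tractability\\ of Graph Constraint Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

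\begin{abstract}
Non-deterministic constraint logic (\ncl) is a \PSPACE-complete
reconfiguration problem on orientations of a graph with edge weights one and
two. Hatanaka, Hommelsheim, Ito, Kobayashi, M\"uhlenthaler, and Suzuki proved
that it is fixed-parameter tractable with respect to the number of edges of
either weight, and with respect to the number of \andsc vertices or of \orsc
vertices. For weight-one edges and \andsc vertices they found a linear kernel.
Their proof consists of three separate arguments. We derive all of these
results from one lemma: if two configurations agree on a suitable small set of
edges, then the only obstacle between them is a directed cycle of edges that
can never be reversed. The lemma yields a single algorithm for all four
parameters, as well as a short analysis of the kernel. The only outside results
we use are the polynomial-time algorithms for bipartite matching and 2-SAT.
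\end{abstract}

\section{Introduction}

In the non-deterministic constraint logic (\ncl) of Hearn and
Demaine~\cite{HD05}, the edges of a graph are \emph{red} (weight one) or
\emph{blue} (weight two). A \emph{configuration} orients the edges so that each
vertex receives weight at least two, and a move passes to another configuration
by reversing one edge. Starting from a given configuration, one may ask whether
a second given configuration can be reached
(\emph{configuration-to-configuration}, \ctoc), or whether a given edge can
eventually be reversed (\emph{configuration-to-edge}, \ctoe).

Both problems are \PSPACE-complete even on \emph{\andorsc graphs}, in which
every vertex meets either one blue and two red edges (an \emph{\andsc vertex})
or three blue edges (an \emph{\orsc vertex})~\cite{HD05}. Hatanaka et
al.~\cite{HHIKMS20} showed that this hardness needs many copies of each
building block. Their results can be summarized as follows, where $n$ is the
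total number of vertices and edges.

\begin{theorem}[Hatanaka et al.~\cite{HHIKMS20}]\label{thm:main}
Let $k$ be the number of red edges or the number of blue edges of a constraint
graph, or the number of \andsc vertices or the number of \orsc vertices of an
\andorsc graph. Then \ctoc and \ctoe can be solved in time
$2^{O(k)}\cdot\poly(n)$. If $k$ counts red edges or \andsc vertices, then both
problems have a kernel of size $O(k)$.
\end{theorem}

\paragraph*{Our Contribution}

We give a short, self-contained proof of Theorem~\ref{thm:main}. The proof in
\cite{HHIKMS20} takes three different routes.
\begin{enumerate}
\item For \orsc vertices, it subdivides edges, reduces to the reconfiguration
of binary constraint satisfaction problems, and invokes an algorithm
from~\cite{HIZ18}, which has to be adapted for \ctoe.
\item For blue edges, it searches among classes of configurations defined by
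indegrees. It then runs a further search, on a finer classification, for each
directed cycle that remains to be reversed.
\item For red edges and \andsc vertices, it verifies four reduction rules one
at a time, and modifies them for \ctoe.
\end{enumerate}

We observe instead that each parameter bounds the size of a \emph{backdoor}.
This is an edge set $S$ whose removal leaves components that have edges of only
one color or consist of \andsc vertices; see Table~\ref{tab:overview}. Two
configurations that agree on $S$ are reachable from each other unless they
differ on a directed cycle of edges that can never be reversed
(Lemma~\ref{lem:frozen}). So it is enough to find out which orientations of $S$
can be reached and which edges can be reversed. One loop computes both sets
together, in time $2^{|S|}\cdot\poly(n)$, and answers \ctoc and \ctoe at once.
For the kernel, the same lemma shows that only the terminal sets of certain
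blue trees matter, so the reduction rules need no individual analysis.

\begin{table}[t]
\centering
\caption{The four parameters and their backdoors. Running times omit polynomial
factors.\label{tab:overview}}
\medskip
\begin{tabular}{l|l|l|l}
\toprule
Parameter $k$ & Backdoor & Time & Linear kernel\\
\midrule
\# of \andsc vertices & edges between \andsc and \orsc vertices & $2^k$ & Thm.~\ref{thm:kernel}\\
\# of \orsc vertices & edges between \andsc and \orsc vertices & $8^k$ & \\
\# of red edges & red edges & $2^k$ & Thm.~\ref{thm:kernel}\\
\# of blue edges & blue edges & $2^k$ & \\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Related Work}

Van der Zanden~\cite{Zanden15} studied \ncl with respect to treewidth, degree,
and the number of moves, and proved \PSPACE-completeness for bounded bandwidth.
The closest work to ours is of course~\cite{HHIKMS20}; our comparisons refer to
its arXiv version.

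Several of our ingredients are known. To reverse a monochromatic cycle, we
bring spare weight to it, turn it around, and undo the preparation. This step
is taken from the blue-edge algorithm of~\cite{HHIKMS20}, and a similar one
appears in M\"uhlenthaler's work on degree-constrained
subgraphs~\cite{Muehlenthaler15}. Our treatment of \andsc vertices is a version
of the greedy argument of Gopalan et al.~\cite{GKMP09} for 2-CNF formulas, and
unchangeable variables also play a role in~\cite{HIZ18}. The graph $H$ in
Section~\ref{sec:red} is a contracted solution graph in the spirit of Bonsma
and Paulusma~\cite{BP15}. Our two reduction rules, including the gadget, are
adapted from~\cite{HHIKMS20}. The word ``backdoor'' is borrowed from
satisfiability~\cite{GS12}. What we add is the common lemma, the algorithm
built on it, and the analysis of the kernel.

\paragraph*{Organization}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:backdoor}
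proves the running times in Theorem~\ref{thm:main}, and Section~\ref{sec:red}
constructs the kernels. We close with some remarks in
Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

A \emph{constraint graph} is an undirected graph $G=(V,E)$ whose edges are red
(weight one) or blue (weight two). Loops and parallel edges are allowed, and
parallel edges are distinct objects. The \emph{size} of $G$ is $n=|V|+|E|$. A
loop has two ends at its vertex. A vertex with exactly three edge ends is an
\andsc vertex if exactly one of them is blue, and an \orsc vertex if all are
blue. For $S\subseteq E$ we write $G-S$ for the graph $(V,E\setminus S)$.

An \emph{orientation} $A$ of a set $F\subseteq E$ contains one arc for each
edge of $F$. We identify an arc with its edge when no confusion can arise. A
loop has only one orientation, which both leaves and enters its vertex. The
\emph{in-weight} of a vertex is the total weight of the arcs entering it, and
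$A$ is \emph{feasible} if every vertex of $V$ has in-weight at least two. A
\emph{configuration} is a feasible orientation of $E$. We write $A|_S$ for the
restriction of $A$ to $S$, and $A-e$ for $A$ without the arc of $e$. For
configurations $A$ and $B$, the set $A\setminus B$ consists of the arcs of $A$
that are reversed in $B$. In any orientation of $E$,
\begin{equation}\label{eq:and}
\text{an \andsc vertex has in-weight less than two if and only if a red and a
blue arc leave it.}
\end{equation}

A \emph{reconfiguration sequence} is a sequence of configurations in which
consecutive ones differ on one edge. If such a sequence leads from $A$ to $B$,
then $B$ is \emph{reachable} from $A$, and we write $A\reachable B$. This is an
equivalence relation.

An edge $e$ is \emph{spare} in a configuration $A$ if it is not a loop and
$A-e$ is feasible. The spare edges are exactly those that can be reversed in
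the next move. An edge is \emph{frozen} in $A$ if it has the same direction in
all configurations reachable from $A$. Configurations that are reachable from
each other have the same frozen edges, with the same directions.

An instance $(G,A_\ini,A_\tar)$ of \ctoc asks whether
$A_\ini\reachable A_\tar$. An instance $(G,A_\ini,e^*)$ of \ctoe asks whether
the edge $e^*$ is not frozen in $A_\ini$.

\section{\ncl parameterized by the size of a backdoor}\label{sec:backdoor}

We call $S\subseteq E$ a \emph{backdoor} if every component of $G-S$ is
\emph{monochromatic} (all its edges have the same color) or an \emph{\andsc
component} (all its vertices are \andsc vertices of $G$). This section is
devoted to the following result.

\begin{theorem}\label{thm:backdoor}
Given a backdoor $S$, both \ctoc and \ctoe can be solved in time
$2^{|S|}\cdot\poly(n)$.
\end{theorem}

The red edges form a backdoor, and so do the blue edges. In an \andorsc graph,
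let $S$ consist of the edges that join an \andsc vertex to an \orsc vertex.
Each component of $G-S$ has only \andsc vertices or only \orsc vertices, and in
the second case it is blue. Hence $S$ is a backdoor. Its edges are blue, so it
has at most one edge at each \andsc vertex and at most three at each \orsc
vertex. Theorem~\ref{thm:backdoor} therefore gives all the running times in
Theorem~\ref{thm:main} and Table~\ref{tab:overview}.

\subsection{Frozen cycles}

\begin{lemma}\label{lem:frozen}
Let $A$ and $B$ be configurations that agree on a backdoor $S$. If $B$ is not
reachable from $A$, then $A\setminus B$ contains a directed cycle all of whose
edges are frozen in $A$.
\end{lemma}

\begin{proof}
Replacing $A$ by a configuration reachable from it changes neither the frozen
edges nor their directions. So we may assume that $D:=A\setminus B$ is as small
as possible among the reachable configurations that agree with $B$ on $S$. Then
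$D$ is nonempty, and none of its arcs is spare in $A$.

Let $a\in D$ have head $v$. Some arc of $D$ leaves $v$, since otherwise every
arc entering $v$ in $B$ would also enter $v$ in $A-a$, and $a$ would be spare.
Hence $D$ contains a directed cycle $C$, which lies in a component $K$ of
$G-S$. We show that the edges of $C$ are frozen.

\medskip\noindent\emph{Case 1: $K$ is an \andsc component.}
Let $a\in D$ be any arc of $K$, with head $v$. Since $a$ is not spare,
\eqref{eq:and} shows that an arc $a'$ of the other color leaves $v$ in $A$.
Again by~\eqref{eq:and}, no configuration contains both $a'$ and the reverse
of~$a$. Applied to $B$, this shows that $a'\in D$, so $a'$ is also an arc of
$K$. Applied to a reconfiguration sequence starting at $A$, it shows that $a$
cannot be reversed before $a'$. Thus, among the arcs of $D$ in $K$, none can be
the first to be reversed. They are all frozen.

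\medskip\noindent\emph{Case 2: $K$ is monochromatic.}
Suppose that some edge of $C$ is not frozen. Take a shortest reconfiguration
sequence $A=A_0,A_1,\dots,A_\ell$ such that some arc $(u,v)$ of $C$ is spare in
$A_\ell$. No arc of $C$ is reversed along this sequence. Let $A_i'$ be obtained
from $A_i$ by reversing all of $C$. As $C$ is monochromatic, $A_i'$ has the
same in-weights as $A_i$, so $A_\ell',\dots,A_0'$ is a reconfiguration
sequence.

In $A_\ell$ we may reverse $(u,v)$. The weight gained by $u$ makes the arc of
$C$ entering $u$ spare, and continuing backwards around $C$ we arrive at
$A_\ell'$. Therefore
\[
A\reachable A_\ell\reachable A_\ell'\reachable A_0'.
\]
But $A_0'$ agrees with $B$ on $S$ and $A_0'\setminus B=D\setminus C$, contrary
to the minimality of $D$.
\end{proof}

\subsection{Algorithm}

The algorithm maintains a set $M$ of edges and a set $\R$ of orientations of
$S$. Call a configuration $B$ \emph{known} if $B|_S\in\R$ and $B$ agrees with
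$A_\ini$ outside $S\cup M$. We start with $M=\emptyset$ and
$\R=\{A_\ini|_S\}$, and apply the following step until it can change neither
set.

\begin{description}
\item[Step.] Take $P\in\R$ and $e\in E$, and test whether $e$ is spare in some
known configuration $B$ with $B|_S=P$. If so, add $e$ to $M$. If moreover
$e\in S$, add to $\R$ the orientation obtained from $P$ by reversing $e$.
\end{description}

\begin{lemma}\label{lem:test}
The test can be carried out in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $e$ is not a loop. The direction of every edge outside
$M\setminus S$ is prescribed by $P$ or by $A_\ini$; call the edges of
$M\setminus S$ \emph{free}. After deleting $e$, we must decide whether the
remaining free edges can be oriented so that the result is feasible. This can
be decided separately for each component of $G-S$.

In a monochromatic component, each vertex needs a certain number of incoming
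free edges, and each free edge can serve one of its ends. This is a bipartite
matching problem, which is solvable in polynomial time~\cite{HK73}. In an
\andsc component, regard $e$ as leaving both of its ends. By~\eqref{eq:and},
each vertex imposes clauses on the directions of at most two edges each. This
is an instance of 2-SAT, which is solvable in polynomial time~\cite{APT79}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:backdoor}]
Reachability and frozen edges refer to $A_\ini$ throughout. We claim that at
all times
\begin{enumerate}
\item[(i)] no edge of $M$ is frozen, and
\item[(ii)] every member of $\R$ is the restriction of a reachable
configuration.
\end{enumerate}
This is true at the start. As long as it is true, every known configuration $B$
is reachable. Indeed, by~(ii) some reachable configuration $A$ agrees with $B$
on $S$. By~(i), every frozen edge outside $S$ has its initial direction in $B$,
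as it does in $A$. So $A\setminus B$ contains no frozen edge, and
$A\reachable B$ by Lemma~\ref{lem:frozen}. A successful test thus means that
$e$ is spare in a reachable configuration with restriction $P$, and hence the
step preserves (i) and~(ii).

When the algorithm stops, every edge that is spare in a known configuration
lies in $M$, and reversing it gives another known configuration. Since $A_\ini$
is known, the known configurations are then exactly the reachable ones, and $M$
is exactly the set of edges that are not frozen. For \ctoc we check whether
$A_\tar$ is known, and for \ctoe we check whether $e^*\in M$.

The outcome of a test depends only on $P$, $e$, and $M$. We therefore keep the
untested pairs $(P,e)$ in a queue, and test a pair again only after $M$ has
grown. Since $M$ takes at most $|E|+1$ values, there are at most
$2^{|S|}|E|(|E|+1)$ tests. Lemma~\ref{lem:test} completes the proof.
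\end{proof}

\section{\ncl parameterized by the number of red edges}\label{sec:red}

We now turn to the kernels. An \andorsc graph has as many red edges as \andsc
vertices, so the next theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:kernel}
An instance of \ctoc or \ctoe with $k$ red edges can be transformed in
polynomial time into an equivalent instance of the same problem of size $O(k)$.
If the input graph is an \andorsc graph, then so is the output graph.
\end{theorem}

\subsection{Preprocessing}

A connected graph is \emph{dense} if it has more edges than vertices. We call
$S\subseteq E$ a \emph{core} if every component of $G-S$ is a blue tree or a
blue dense graph. In particular, a core is a backdoor. The ends of the edges in
$S$ are called \emph{terminals}. We first find a small core.

Let $S_0$ consist of the red edges together with, for \ctoe, the edge $e^*$. A
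component of $G$ with no edge in $S_0$ is blue and independent of the rest of
the graph. For \ctoe we delete it. For \ctoc we first solve the problem on it
in polynomial time, using Theorem~\ref{thm:backdoor} with the empty backdoor.
If the answer is yes, we delete the component. Otherwise we output a fixed
no-instance on an \andorsc graph, say two vertices joined by one blue and two
red edges, with the two configurations of this graph.

Now every component of $G-S_0$ contains an end of an edge of $S_0$, so there
are at most $2|S_0|$ components. A component that is neither a tree nor dense
has exactly one cycle. From each such cycle choose one edge, and let $S$
consist of $S_0$ and the chosen edges. Then $S$ is a core, $|S|\le 3(k+1)$, and
every component of $G-S$ contains a terminal.

\subsection{Reconfiguration on a core}

In this subsection, $S$ is any core of any constraint graph $G$. An orientation
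$P$ of a subset of $S$ is \emph{admissible} if every tree component of $G-S$
contains a terminal whose in-weight in $P$ is at least two.

\begin{lemma}\label{lem:extend}
$P$ is admissible if and only if $P\cup Q$ is feasible for some orientation $Q$
of $E\setminus S$. Such a $Q$ can be found in polynomial time.
\end{lemma}

\begin{proof}
A tree has fewer edges than vertices, so one of its vertices receives nothing
from $Q$ and needs in-weight two from $P$. Conversely, if $P$ is admissible,
orient each tree away from such a terminal. In each dense component, take a
spanning tree and one further edge, orient that edge arbitrarily, and orient
the tree away from its head. Orient all other edges arbitrarily.
\end{proof}

\begin{lemma}\label{lem:agree}
If two configurations $A$ and $B$ agree on $S$, then $A\reachable B$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:frozen} gives a directed cycle
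$C\subseteq A\setminus B$ of frozen edges. The component $K$ of $G-S$
containing $C$ is dense, so some vertex $x_0$ is entered by two arcs of $K$ in
$A$. Let $x_0x_1\dots x_t$ be a shortest undirected path in $K$ from $x_0$ to
$C$, where possibly $t=0$. For $i=1,\dots,t$ in turn, make the $i$th edge of
the path point to $x_i$. This is allowed because another blue arc enters
$x_{i-1}$. Afterwards, a blue arc outside $C$ enters $x_t$. The arc of $C$
entering $x_t$ is then spare, a contradiction.
\end{proof}

Let $H$ be the graph whose vertices are the admissible orientations of $S$,
where $P$ and $P'$ are adjacent if they differ on exactly one edge $e$ and
$P-e$ is admissible. By Lemma~\ref{lem:extend}, the vertices of $H$ are exactly
the restrictions of configurations to $S$.

\begin{lemma}\label{lem:H}
Configurations $A$ and $B$ satisfy $A\reachable B$ if and only if $A|_S$ and
$B|_S$ lie in the same component of~$H$.
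\end{lemma}

\begin{proof}
Reversing an edge outside $S$ does not change the restriction to $S$. Reversing
a spare edge of $S$ follows an edge of $H$, by Lemma~\ref{lem:extend}.
Conversely, let $P$ and $P'$ be adjacent in $H$ and differ on $e$.
Lemma~\ref{lem:extend} gives a $Q$ such that $(P-e)\cup Q$ is feasible, so
$P\cup Q$ and $P'\cup Q$ are configurations one move apart. Along a path of
$H$, these moves can be joined to each other, and to $A$ and $B$, by
Lemma~\ref{lem:agree}.
\end{proof}

Thus the answer to \ctoc is determined by $H$, $A_\ini|_S$, and $A_\tar|_S$.
If $e^*\in S$, the answer to \ctoe is yes exactly when $e^*$ is reversed
somewhere in the component of $H$ containing $A_\ini|_S$. The graph $H$ in turn
depends only on the colored edges of $S$ and on the terminal sets of the tree
components. We are free to change everything else, as long as $S$ remains a
core.

\subsection{Reduction rules}

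We return to the preprocessed instance and its core $S$. To \emph{attach a
gadget} to a vertex $v$, take a new blue $K_4$, subdivide one of its edges, and
join the subdividing vertex to $v$ by a blue edge. This adds five \orsc
vertices and eight blue edges.

\begin{reduction}\label{rule:tree}
While a tree component of $G-S$ has a non-terminal of degree at most two, merge
it into a neighbor by contracting an incident edge.
\end{reduction}

\begin{reduction}\label{rule:dense}
Once for each dense component $K$ of $G-S$, delete the edges and the
non-terminals of $K$, and attach $\min\{\deg_K(v),2\}$ gadgets to each terminal
$v$ of $K$.
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $G'$ be the result of the two rules. Each tree component remains a tree
with the same terminals. Every other terminal receives at least one gadget, so
it again lies in a dense component. Hence $S$ is a core of $G'$, with the same
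graph $H$. By Lemma~\ref{lem:extend} we can extend $A_\ini|_S$, and for \ctoc
also $A_\tar|_S$, to configurations of $G'$. By Lemma~\ref{lem:H} the new
instance is equivalent to the old one. All steps take polynomial time.

There are at most $2|S|$ terminals, each with at most two gadgets. In each tree
component of $G'-S$, all non-terminals have degree at least three, so there are
fewer non-terminals than terminals. Thus $G'$ has size $O(|S|)=O(k)$.

Finally, let $G$ be an \andorsc graph. Every non-terminal has degree three in
$G-S$, so Rule~\ref{rule:tree} never applies. Every terminal has degree at most
two in $G-S$, so Rule~\ref{rule:dense} preserves its number of blue edge ends.
All new vertices are \orsc vertices. Hence $G'$ is an \andorsc graph.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The four parameterizations of \ncl studied in~\cite{HHIKMS20} are tractable for
a common reason: after a backdoor is fixed, only frozen cycles separate
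configurations. Theorem~\ref{thm:backdoor} also covers smaller parameters, such
as the number of edges between \andsc and \orsc vertices, and its algorithm
describes the whole set of reachable configurations. We have not addressed the
question, raised in~\cite{HHIKMS20}, of polynomial kernels for the number of
\orsc vertices or of blue edges.

\end{document}
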